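# A short proof of the phase transitions for Markovian random presentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bassino, Nicaud and Weil studied random group presentations whose relators are emitted by an ergodic Markovian automaton. They found a phase transition for the condition $C'(\lambda)$ at density $\lambda/2$, and a collapse of the group above density $1/2$. We give a short proof of their theorem. One submultiplicative weight on words handles low density, and one birthday estimate gives both high-density statements. The proof covers all $0<\lambda<1$ and has doubly exponential error bounds at high density. It also determines the collapsed group for every automaton, correcting the original description in two cases.

## 1. Introduction

### The model

Let $A$ be a finite set. A *Markovian automaton* on the alphabet $A\cup A^{-1}$ consists of:

- a finite set $Q$ of states, with a partial transition map $(q,a)\mapsto q\cdot a$;
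- probabilities $\gamma(q,a)$, positive exactly when $q\cdot a$ is defined, with $\sum_a\gamma(q,a)=1$;
- an initial probability vector $\gamma_0$ on $Q$, which may have zero entries.

Let $\gamma(q,u)$ be the product of the probabilities along the path from $q$ labelled by the word $u$, or $0$ if there is no such path. We call $u$ *readable from $q$* if $\gamma(q,u)>0$. All readable words are assumed to be reduced.

We assume that the automaton is *ergodic*: there is $t\ge1$ such that, for every $k\ge t$, any state is joined to any state by a path of length $k$. We also assume that some state has two outgoing transitions. This excludes only the automaton consisting of one loop, which has no randomness and for which density is meaningless.

For $r=1,2$, define the matrices
$$S_r(p,q)=\sum_{a:\ p\cdot a=q}\gamma(p,a)^r .$$
The *coincidence probability* $\alpha\in(0,1)$ is the spectral radius of $S_2$.

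Let $W$ be the word of length $n$ emitted from an initial state with law $\gamma_0$. Fix a *density* $d>0$ and put $N=\lceil\alpha^{-dn}\rceil$. The relators $h_1,\dots,h_N$ are independent, each with the law of $W$ conditioned to be cyclically reduced. Put
$$G=\langle A\mid h_1,\dots,h_N\rangle .$$

A *piece* is a word with at least two occurrences as a prefix of a cyclic conjugate of one of the $h_i^{\pm1}$. Condition $C'(\lambda)$ says that all pieces are shorter than $\lambda n$. A property holds *exponentially generically* if it fails with probability $O(e^{-\varepsilon n})$ for some $\varepsilon>0$.

Let $E$ be the set of letters that label transitions. Let $D=A\setminus(E\cup E^{-1})$, and let $F(D)$ be the free group on $D$. A letter is *initial* if $W$ begins with it with positive probability. We call the automaton *exceptional* if it has only one initial letter $c$, and $c^{-1}\in E$. This cannot happen when $\gamma_0$ has no zero entry.

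**Theorem.** *Let $0<\lambda<1$. The following hold exponentially generically.*

1. *If $d<\lambda/2$, the presentation satisfies $C'(\lambda)$. If $d<1/12$, then $G$ is infinite and hyperbolic.*
2. *If $d>\lambda/2$, the presentation does not satisfy $C'(\lambda)$.*
3. *If $d>1/2$, then*
$$G\cong F(D)*\mathbb Z/\gcd(m,n)\mathbb Z,$$
*where $m\ge0$ is an even integer depending only on the automaton. For a non-exceptional automaton, $m=0$ if $E\cap E^{-1}=\emptyset$, and $m=2$ otherwise. For an exceptional automaton, $m$ is given by (6) below.*

*In parts 2 and 3, the failure probability is at most $\exp(-e^{\varepsilon n})$ for some $\varepsilon>0$ and all large $n$. These two parts also hold for any larger $N$.*

### Previous work

For uniformly distributed relators, these transitions are due to Gromov [6]. See Ollivier [9], and Tsai [10] for a treatment of all $0<\lambda<1$.

The Markovian theorem is due to Bassino, Nicaud and Weil [2, Theorem 4.15], and is restated in their survey [3]. They state it for $\lambda<1/2$ and under a non-degeneracy hypothesis, which we do not need. Theirs is the only earlier proof known to me.

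Their version of part 3 [2, Proposition 4.23] asserts that $G$ is free of rank $|D|+1$ if $E\cap E^{-1}=\emptyset$, and is $F(D)*\mathbb Z/\gcd(2,n)\mathbb Z$ otherwise. **As printed, the first assertion is false, and the second fails for some exceptional automata.** Section 5 gives examples. Part 3 above determines $G$ for every automaton, so it includes the printed statement whenever that statement is true.

### What is new

The main contribution is a simpler proof.

| Step | In [2] | Here |
|---|---|---|
| Pieces within one relator | Prefix-heavy measures, with separate lemmas for disjoint, overlapping and wrapping occurrences (§§3.2–3.3) | One submultiplicative weight |
| Pieces between two relators | Two propositions with three cases each (§4.5) | One inequality for that weight |
| Long pieces exist | Second moment method, a third-order matrix, and results of Szpankowski and Karlin–Ost (§4.6) | A product of Poisson probabilities |
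| Collapse | Four Chernoff bounds and the Chinese remainder theorem (§4.6) | The same estimate, then cancellation |

The larger range of $\lambda$, the doubly exponential bounds and the corrected part 3 are by-products.

Several ideas are retained from [2]: the Perron–Frobenius and Cauchy–Schwarz estimates, the periodicity of overlapping words, and the classical use of pairs of relators $wx,wy$. Poisson sampling is a standard approach to the birthday problem with unequal probabilities; see Camarri and Pitman [4]. A relative of our Lemma 2, proved by second moments, appears in [5, Lemma 5].

No result of [2] is used. We cite the Perron–Frobenius theorem and, only for the words "infinite and hyperbolic", two classical facts of small cancellation theory.

## 2. Two basic estimates

Throughout, $n$ is large. We write $f\lesssim g$ if $f\le Cg$, where $C$ depends only on the automaton and on data declared to be fixed.

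The Perron–Frobenius theorem says that if a nonnegative square matrix $S$ has a power with all entries positive, and $\rho$ is its spectral radius, then $S^k/\rho^k$ converges to a matrix with all entries positive. The spectral radii of $S_1$ and $S_2$ are $\alpha_1=1$ and $\alpha_2=\alpha$. Hence, for $r=1,2$,
$$S_r^k(p,q)=\sum_{|u|=k,\ p\cdot u=q}\gamma(p,u)^r\quad
\begin{cases}\lesssim\alpha_r^k&\text{for }k\ge0,\\ \gtrsim\alpha_r^k&\text{for }k\ge t.\end{cases}\tag{1}$$

At least two words of length $t+1$ are readable from each state. So all row sums of $S_2^{t+1}$ are less than $1$, which confirms that $\alpha<1$. In [2], $\alpha$ is defined using a larger matrix. The row sums of its $k$th power are also the numbers $\sum_{|u|=k}\gamma(p,u)^2$, so the two definitions agree.

Whenever $c$ denotes an initial letter, $q_0$ will denote a state with $\gamma_0(q_0)\gamma(q_0,c)>0$, and $q_1=q_0\cdot c$. The word $W$ begins and ends with $c$, and is therefore cyclically reduced, with probability at least
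$$\gamma_0(q_0)\,\gamma(q_0,c)\,S_1^{n-2}(q_1,q_0)\,\gamma(q_0,c)\gtrsim1 .$$
Thus, for every set $X$ of cyclically reduced words,
$$\mathbb P(W\in X)\le\mathbb P(h_i\in X)\lesssim\mathbb P(W\in X).\tag{2}$$

## 3. Low density

A *window* of length $k\le n$ is a sequence of $k$ cyclically consecutive positions in a relator. It is specified by the index of the relator and a starting position, and it carries a reduced word.

A window may wrap around the end of its relator. We account for this by allowing the automaton one jump while it reads a word. Define
$$\nu(u)=\max\{\gamma(p,u')\,\gamma(q,u'')\ :\ u=u'u'',\ \ p,q\in Q\},$$
where $u'$ and $u''$ may be empty.

**Lemma 1.**

(a) *$\nu(uv)\le\nu(u)\nu(v)$.*

(b) *A given window carries the word $u$ with probability $\lesssim\nu(u)$.*

(c) *For $0\le k\le n$,*
$$\sum_{|u|=k}\nu(u)\lesssim n,\qquad\sum_{|u|=k}\nu(u)^2\lesssim n\alpha^k,\qquad\max_{|u|=k}\nu(u)\lesssim n\alpha^{k/2}.$$

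*Proof.* (a) A reading of $uv$ with at most one jump restricts to readings of $u$ and of $v$ with at most one jump each.

(b) Whatever the automaton has already emitted, its next $|v|$ letters spell $v$ with conditional probability at most $\max_q\gamma(q,v)$. A window consists of at most two disjoint intervals of positions. So a window of $W$ carries $u$ with probability at most $\nu(u)$. Now apply (2).

(c) Bound the maximum defining $\nu(u)^r$ by a sum, and use (1):
$$\sum_{|u|=k}\nu(u)^r\le\sum_{j=0}^k\Big(\sum_{p,\ |u'|=j}\gamma(p,u')^r\Big)\Big(\sum_{q,\ |u''|=k-j}\gamma(q,u'')^r\Big)\lesssim n\alpha_r^k .$$
This gives the first two bounds. The third follows from the second. ∎

**Proof of part 1.** Put $\ell=\lceil\lambda n\rceil$. Say that two windows of length $\ell$ *match* if they carry equal or mutually inverse words. No nonempty reduced word is its own inverse. So if $C'(\lambda)$ fails, two different windows match.

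*Windows in different relators.* By independence, Lemma 1 and Cauchy–Schwarz, they match with probability
$$\lesssim\sum_{|u|=\ell}\nu(u)\big(\nu(u)+\nu(u^{-1})\big)\le2\sum_{|u|=\ell}\nu(u)^2\lesssim n\alpha^\ell .\tag{3}$$

*Windows in the same relator.* Order them so that the second starts $s$ positions after the first, cyclically, with $1\le s\le n/2$. If they carry inverse words, then $s\ge\ell$. Otherwise the last $\ell-s$ letters of the first window, which are also the first $\ell-s$ letters of the second, would form a word equal to its own inverse.

Suppose that $s+\ell\le n$, as is always the case when $\lambda<1/2$. Extend the first window to length $s+\ell$ and write its word as $xy$, with $|x|=s$. Then $y$ is the word in the second window.

For each of the two kinds of match, $x$ determines $y$. If the words are equal, then $xy$ has period $s$. If they are inverse, then $y$ is the inverse of the prefix of $x$ of length $\ell$. By Lemma 1, a match therefore has probability
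$$\lesssim\Big(\sum_{|x|=s}\nu(x)\Big)\max_{|y|=\ell}\nu(y)\lesssim n^2\alpha^{\ell/2}.\tag{4}$$

For $\lambda\ge1/2$ we must also allow $s+\ell>n$. Then $s<\ell$, so matching words are equal. The first window, extended to length $n$, has period $s$. It thus carries a word $xxy$, where $|x|=s$ and $x$ determines $y$. The probability is again
$$\lesssim\Big(\sum_{|x|=s}\nu(x)^2\Big)\max_{|y|=n-2s}\nu(y)\lesssim n^2\alpha^{n/2}\le n^2\alpha^{\ell/2}.$$

There are at most $N^2n^2$ pairs of windows in different relators, and at most $Nn^2$ pairs in the same relator. Hence
$$\mathbb P\big(C'(\lambda)\text{ fails}\big)\lesssim n^3N^2\alpha^\ell+n^4N\alpha^{\ell/2}\lesssim n^4\alpha^{(\lambda/2-d)n},$$
which is exponentially small.

If $d<1/12$, take $\lambda=1/6$. Greendlinger's lemma [8, Theorem V.4.4] says that, under $C'(1/6)$, every nonempty reduced word that is trivial in $G$ contains more than half of a cyclic conjugate of some $h_i^{\pm1}$. A finite presentation with this property defines a hyperbolic group [7, Theorem III.Γ.2.6].

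If a generator $a$ had finite order, the same lemma would give a window carrying $a^{\pm j}$ with $j>n/2$. Two adjacent windows of length $\lceil n/6\rceil$ would then carry equal words, contrary to $C'(1/6)$. So $G$ is infinite. ∎

## 4. High density

**Lemma 2.** *Let $h_1,\dots,h_N$ be independent and identically distributed. Let $X_u,Y_u$, for $u$ in a finite set $U$, be $2|U|$ pairwise disjoint sets. Suppose that $X_u$ and $Y_u$ each have probability at least $p_u\ge0$, and that*
$$L:=\frac N2\Big(\sum_{u}p_u^2\Big)^{1/2}\ge1 .$$
*Then, with probability at least $1-2e^{-L/4}$, the sample meets both $X_u$ and $Y_u$ for some $u$.*

*Proof.* Extend the sample to an infinite independent sequence. Let $B_k$ be the event that there is no $u$ for which $\{h_1,\dots,h_k\}$ meets both $X_u$ and $Y_u$. Let $K$ be an independent Poisson variable of mean $N/2$. Markov's inequality gives $\mathbb P(K\le N)\ge1/2$. The events $B_k$ decrease with $k$, so $\mathbb P(B_N)\le2\,\mathbb P(B_K)$.

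The numbers of terms of $h_1,\dots,h_K$ that fall in disjoint sets are independent Poisson variables. With $z_u=Np_u/2$, this gives
$$\mathbb P(B_K)\le\prod_u\big(1-(1-e^{-z_u})^2\big)=\prod_ue^{-z_u}(2-e^{-z_u})\le\prod_ue^{-z_u}(1+z_u).$$
For $0\le z\le L$ we have
$$z-\log(1+z)=\int_0^z\frac{\xi\,d\xi}{1+\xi}\ge\frac{z^2}{2(1+L)}\ge\frac{z^2}{4L}.$$
Since $\sum_uz_u^2=L^2$, the product is at most $e^{-L/4}$. ∎

We say that an event holds *overwhelmingly* if it fails with probability at most $\exp(-e^{\varepsilon n})$ for some $\varepsilon>0$ and all large $n$. The intersection of a fixed finite number of such events holds overwhelmingly.

**Proposition 3.** *Fix an initial letter $c$. Fix distinct words $x,y$ of the same length $k$, readable from the same state $q$, neither ending in $c^{-1}$. Let $\ell=\ell(n)$ satisfy either $t<\ell\le n-k-t$ or $\ell=n-k$. Suppose that $N\alpha^{\ell/2}$ grows at least exponentially in $n$.*

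*Then, overwhelmingly, there are two relators with the same prefix of length $\ell$, one ending in $x$ and the other in $y$.*

*Proof.* Let $U$ be the set of words $u$ of length $\ell-1$ with $q_1\cdot u=q$. Let $X_u$ be the set of reduced words of length $n$ that begin with $cu$ and end in $x$. Define $Y_u$ in the same way using $y$. These sets are pairwise disjoint and consist of cyclically reduced words. By (2),
$$\mathbb P(h_i\in X_u)\ge\gamma_0(q_0)\,\gamma(q_0,c)\,\gamma(q_1,u)\,S_1^{\,n-k-\ell}(q,q)\,\gamma(q,x)\gtrsim\gamma(q_1,u),$$
because the exponent $n-k-\ell$ is either $0$ or at least $t$. The same bound holds for $Y_u$. By (1),
$$\sum_{u\in U}\gamma(q_1,u)^2=S_2^{\ell-1}(q_1,q)\gtrsim\alpha^\ell .$$
So Lemma 2 applies with $L\gtrsim N\alpha^{\ell/2}$. ∎

**Proof of part 2.** Choose an initial letter $c$ and two transitions out of one state. Extend each transition by a path of length $t$ to $q_0$, and then by the letter $c$. This gives words $x\ne y$ as in Proposition 3.

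Take $\ell=\lceil\lambda n\rceil$. Then $N\alpha^{\ell/2}\gtrsim\alpha^{(\lambda/2-d)n}$ grows exponentially. Overwhelmingly, two relators that are different words share a prefix of length $\ell$, so $C'(\lambda)$ fails. ∎

**Proof of part 3 for non-exceptional automata.** Since $d>1/2$, Proposition 3 applies with $\ell=n-k$ and produces relators $wx$ and $wy$. Thus, for every automaton and every initial letter $c$:

> If $x,y$ are fixed words of equal length, readable from the same state and not ending in $c^{-1}$, then overwhelmingly $x=y$ in $G$. $\qquad(5)$

For a non-exceptional automaton and words of length greater than $t$, the condition on last letters can be dropped. If $c$ is the only initial letter, then $c^{-1}\notin E$ and the condition is vacuous.

Otherwise, take initial letters $c\ne c'$. There is a letter $e\in E\setminus\{c^{-1},c'^{-1}\}$. Indeed, if $c'\ne c^{-1}$ we take $e=c$. If $c'=c^{-1}$, some readable word contains both $c$ and $c^{-1}$, and being reduced it contains a third letter. Choose a word $z$ ending in $e$, of the same length as $x$ and $y$ and readable from the same state. Then (5), applied with $c$ or with $c'$, gives $x=z$ in $G$. Likewise $y=z$.

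Now let $a,b\in E$. By ergodicity, there are words $x,y$ of length $t+1$ such that $xa$ and $yb$ are readable from the same state. Overwhelmingly $x=y$ and $xa=yb$ in $G$, and so $a=b$.

We may therefore add the relations $a=b$ $(a,b\in E)$ without changing $G$. By themselves, these relations define $F(D)*\langle c\rangle$, where $c$ has infinite order if $E\cap E^{-1}=\emptyset$ and order $2$ otherwise. In this group every $h_i$ equals $c^n$. Imposing $c^n=1$ gives the stated group. ∎

## 5. Exceptional automata, and two examples

**Proof of part 3 for exceptional automata.** Let $c$ be the only initial letter. A *block* is a word $v=c^{-j}b$, with $j\ge0$ and $b\ne c^{-1}$ a letter, such that $ev$ is readable from some state for some letter $e\ne c^{-1}$.

We claim that each fixed block $v$ overwhelmingly satisfies $v=c^{|v|}$ in $G$. Fix a state $q$. For each $k\ge t$, choose a word $z_k$ of length $k$ leading from $q$ to $q_0$. The word $z_kc$ is readable, hence reduced, so $z_k$ does not end in $c^{-1}$. For each fixed $k$, (5) gives $z_{k+1}=z_kc$ in $G$.

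Choose $x$ of length $t+1$, ending in $e$, such that $xv$ is readable from $q$. By (5) again, $x=z_{t+1}$ and
$$xv=z_{t+1+|v|}=z_{t+1}c^{|v|}$$
in $G$. This proves the claim.

Every $b\in E\setminus\{c^{-1}\}$ is the last letter of a block, as one sees from a readable word of the form $cwb$. The corresponding relation says that $b=c^{2j+1}$. So the following group is generated by $c$, and we define $m\ge0$ by
$$H:=\big\langle A\setminus D\ \big|\ v=c^{|v|}\text{ for all blocks }v\big\rangle\cong\mathbb Z/m\mathbb Z.\tag{6}$$
All the relators $vc^{-|v|}$ have even length, so $H$ maps onto $\mathbb Z/2\mathbb Z$ and $m$ is even.

Since $H$ is finitely presentable, finitely many of the relations in (6) imply the others. By the claim, they therefore all hold in $G$, overwhelmingly.

Finally, each $h_i$ begins with $c$ and does not end in $c^{-1}$. It thus consists of $c$ followed by blocks, and equals $c^n$ in $H$. Hence
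$$G\cong F(D)*\big(H/\langle c^n\rangle\big)\cong F(D)*\mathbb Z/\gcd(m,n)\mathbb Z .$$
This completes the proof of the theorem. ∎

The following examples show that the corrections to [2] are needed. Both automata are ergodic and are non-degenerate in the sense of [2].

**Example 1.** Let $A=\{a,b\}$. Take one state with two loops labelled $a$ and $b$, each of probability $1/2$. The relators are uniform positive words of length $n$. Above density $1/2$ we get $a=b$, so every relator becomes $a^n$. Thus $G\cong\mathbb Z/n\mathbb Z$, whereas [2] asserts $G\cong\mathbb Z$. The analogous collapse for positive relators of fixed length is known; see Ashcroft and Roney-Dougal [1], who extend a result of Odrzygóźdź.

**Example 2.** Let $A=\{a,b,c\}$. Take the cycle
$$0\xrightarrow{\ c\ }1\xrightarrow{\ a\ }2\xrightarrow{\ c^{-1}\ }3\xrightarrow{\ b\ }0,$$
and add a loop labelled $a$ at state $2$. Give both transitions out of $2$ probability $1/2$, and always start at $0$.

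No relator ends in $c^{-1}$, so in a relator the letters $c^{-1}$ and $b$ occur only in factors $c^{-1}b$. The assignment $a,c\mapsto1$, $b\mapsto3$ therefore sends every relator to $n$. So $G$ always maps onto $\mathbb Z/n\mathbb Z$, whereas [2] asserts $|G|\le2$ above density $1/2$. Here $m=0$, and our theorem gives $G\cong\mathbb Z/n\mathbb Z$.
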